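\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemm}{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema}{Remark}
\newtheorem*{remas}{Remarks}
\newtheorem*{NB}{N.B}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\C{\mathbb C}\def\A{\mathbb A}\def\M{\mathbb M}
\def\SC{\mathscr C}\def\T{\mathcal T}\def\V{\mathcal V}
\def\la{\langle}\def\ra{\rangle}
\def\htt{\operatorname{ht}}

\begin{document}
\title{On the domain of convergence of Eisenstein series\\ for Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split Kac-Moody group (symmetrizable or not) over a global field $F$, and let
$E_\lambda(g)$ be its Borel Eisenstein series. Carbone, Garland, Lee, Liu and Miller asked for the
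full set of points $g$ at which it converges absolutely. We prove that, away from explicit
hypersurfaces attached to the affine subdiagrams, the series converges as soon as its general term
tends to zero. There the set of convergence does not depend on $\lambda$ in the Godement range, and it is
exactly the set on which Siegel's finiteness property holds. This is true when no connected
subdiagram of indefinite type has determinant zero, in particular for all hyperbolic types and all
$E_n$. For an arbitrary Cartan matrix it is true if the fundamental heights are bounded below.
The set of convergence may be strictly larger than the union of the $G(F)$-translates of the region
given by the Tits cone.
\end{abstract}

\section*{Introduction}

Let $G$ be a split reductive group over a global field $F$, with Borel subgroup $B$, adelic Iwasawa
projection $H$ and Weyl vector $\rho$. The Eisenstein series
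\[
E_\lambda(g)=\sum_{\gamma\in B(F)\backslash G(F)} e^{\la\lambda+\rho,H(\gamma g)\ra}
\]
converges absolutely when $\mathrm{Re}\,\la\lambda,\alpha_i^\vee\ra>1$ for every simple root
$\alpha_i$. This is the \emph{Godement range}. No condition on $g$ is needed. Reduction theory is also
valid at every point: for each $g$ and $c$, only finitely many classes $\gamma$ satisfy
$\alpha_i(H(\gamma g))\geq-c$ for all $i$.

Both statements fail for a Kac-Moody group with infinite Weyl group $W$. For $g=1$, each element of $W$
contributes a term equal to $1$. The condition usually imposed is that $H(g)$ lies in the open Tits cone
$\T^\circ$. For loop groups, Garland developed reduction theory \cite{Ga80} and proved convergence
\cite{Ga06} under this condition; see \cite{Li15} for number fields. After the rank two case
\cite{CLL17}, Carbone, Garland, Lee, Liu and Miller \cite{CGLLM} treated nonsingular symmetrizable matrices over
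$\Q$. They obtained convergence almost everywhere in the region $H(g)\in\T^\circ$. They obtained it
everywhere in this region under a combinatorial hypothesis, which does not cover $E_{10}$ or $E_{11}$.
Over function fields, Lee, Liu and Oliver \cite{LLO} proved everywhere convergence in this region for
symmetrizable matrices.

These are sufficient conditions. Outside the affine case the region $H(g)\in\T^\circ$ is in general not
even stable under $G(F)$, and the following problem is left open.

\begin{ques}{\rm\cite[Introduction]{CGLLM}}
What is the full range of absolute convergence of $E_\lambda(g)$ in the variable $g$?
\end{ques}

Let $L$ be a connected subdiagram of affine type, with null root $\delta_L$. We call the numbers
$\delta_L(H(\gamma g))$, for all such $L$ and all $\gamma\in G(F)$, the \emph{levels} of $g$. The
functions $h_i=-\la\omega_i,H(\gamma g)\ra$, where the $\omega_i$ are the fundamental weights, are the
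\emph{fundamental heights}. We consider the following hypothesis on the Cartan matrix:

\smallskip
(ND) \emph{no connected subdiagram of indefinite type has determinant zero.}
\smallskip

\noindent It holds in the affine and hyperbolic cases and for every $E_n$. In this article we prove the
following answer (see \ref{concl}).

\begin{theo}
Let $G$ be a split minimal Kac-Moody group satisfying {\rm(ND)}, and let $g\in G(\A_F)$ have no level
equal to $0$. The following are equivalent:

(i) the general term of $E_\lambda(g)$ tends to $0$ for one $\lambda$ in the Godement range;

(ii) $E_\lambda(g)$ converges absolutely for every $\lambda$ in the Godement range;

(iii) the levels of $g$ are positive, and for each $i$ only finitely many rational points of the
$i$-th Grassmannian have $h_i$ below any given bound;

(iv) $\la\rho,H(\gamma g)\ra$ is bounded above, and for each $c$ only finitely many
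$\gamma\in B(F)\backslash G(F)$ satisfy $\alpha_i(H(\gamma g))\geq-c$ for all $i$.

\noindent Without {\rm(ND)}, the same holds if one adds to (i) and (ii) that the $h_i$ are bounded below.
\end{theo}

If there is no affine subdiagram, no point is excluded, and the theorem also holds for the completed
groups of \cite{CGLLM}. For $E_{10}$, the excluded points are the $G(F)$-translates of the single
hypersurface $\delta(H(g))=0$. We do not decide what happens at level $0$, nor, in a completed group,
at negative level. Condition (iii) is easily checked when $H(g)\in\T^\circ$, for any generalized Cartan
matrix (\ref{tits}). It also holds at some points which have no translate in that region
(\ref{example}).

The language of folded paths and liftings comes from the work of Bardy-Panse and Rousseau \cite{BPR} on the structure constants of
Iwahori-Hecke algebras, which refines the Hecke paths of \cite{KM08} and \cite{GR08}. The objects to be
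counted are sent to folded paths in an apartment, and each path is lifted one step at a time. Their key
point is to decorate the paths so that the number of choices at a step does not depend on the earlier
choices. The estimate of Section \ref{s2} resembles this scheme, in a global setting. The retraction is
replaced by the adelic Iwasawa projection, and the local factors are Eisenstein series of rank one. The
local factors are bounded independently of the earlier choices if one lifts \emph{steep} paths
(\ref{steep}) rather than images of minimal galleries. Theorem \ref{HN} is a coarse analogue of the
canonical reduction of a principal bundle \cite{Be95}. In rank two, the shape of the criterion and the
example \ref{example} are reminiscent of Bowditch's work on Markoff triples \cite{Bo98}.

Section \ref{s1} sets up an abstract notion of height function on a building, which is all that most of
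the proofs use. In Section \ref{s2} we count liftings and compare $E_\lambda$ with a sum over reduced
chambers. In Section \ref{s3} we prove that (iii) implies (iv) and (ii). Section \ref{s4} contains the
remaining implication, from (i) to (iii).

\section{General framework}\label{s1}

\subsection{Vectorial data}\label{data}

Let $\M=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix. We put $r=|I|$ and $a=\sum_{i,j}|a_{ij}|$.
Let $Y$ be a lattice and $V=Y\otimes\R$. We fix free families $(\alpha_i^\vee)$ in $Y$ and $(\alpha_i)$
in the dual lattice $Y^*$, with $\alpha_j(\alpha_i^\vee)=a_{ij}$. We assume that there are
$\omega_i\in Y^*$ with $\la\omega_i,\alpha_j^\vee\ra=\delta_{ij}$, and put $\rho=\sum\omega_i$.
For $\theta\in V^*$ we write $\theta_k=\la\theta,\alpha_k^\vee\ra$. Then $\theta$ is \emph{dominant}
(resp.\ \emph{regular dominant}) if all $\theta_k$ are $\geq0$ (resp.\ $>0$).

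The Weyl group $W$ is generated by the reflections $r_i$, and $\Phi$ is the set of real roots. For
$J\subset I$ we have the subgroup $W_J$ and the subsystem $\Phi_J$. The Tits cone is $\T\subset V$ and
its interior is $\T^\circ$. We write $\htt(\sum m_k\alpha_k)=\sum m_k$.

Let $L\subset I$ be connected in the Dynkin diagram, and let $\partial L$ be the set of its neighbours in
$I\setminus L$. By \cite[Th.~4.3]{K90} there is $\eta_L=\sum_{j\in L}n_j\alpha_j$, with positive
integers $n_j$, such that the numbers $(\eta_L)_j$, $j\in L$, are all $>0$, all $=0$ or all $<0$,
according as $L$ is of finite, affine or indefinite type. For $k\notin L$ one has $(\eta_L)_k<0$ if
$k\in\partial L$, and $(\eta_L)_k=0$ otherwise. In the affine case we take $\eta_L=\delta_L$, the null
root. The transposed matrix gives in the same way a vector
$\eta_L^\vee=\sum_{j\in L}n_j^\vee\alpha_j^\vee$.

\subsection{The group and its Iwasawa projection}\label{group}

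Let $G$ be the split minimal Kac-Moody group functor of these data \cite{T87}; we refer to \cite{Ma18}
for its basic properties. Over a field, it has a torus $T$, root subgroups $x_\beta$ for $\beta\in\Phi$,
homomorphisms $\varphi_i:SL_2\to G$, and a BN-pair with $B=TU$. The group $U$ is generated by the
positive root subgroups. One has $U=U^i\rtimes U_{\alpha_i}$, where $U^i$ is normalized by the image of
$\varphi_i$. We put $\dot r_i=\varphi_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

Let $F$ be a global field, with absolute values normalized by the product formula. For a place $v$, let
$K_v\subset G(F_v)$ be generated by the maximal compact subgroup of $T(F_v)$ and by the images under the
$\varphi_i$ of $SL_2(\mathcal O_v)$, $SO(2)$ or $SU(2)$. The Iwasawa decomposition of $SL_2$ shows that
$B(F_v)K_v$ is stable under left multiplication by each $\dot r_i$. Hence $G(F_v)=U(F_v)T(F_v)K_v$.
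For $g=utk$ we define $H_v(g)\in V$ by $\la\chi,H_v(g)\ra=\log|\chi(t)|_v$ for $\chi\in Y^*$.

This does not depend on the decomposition. Indeed, let $\Lambda\in Y^*$ be dominant. Let $\V_\Lambda$ be
the integrable irreducible module with highest weight vector $e_\Lambda$, with its usual $\Z$-form.
If $v$ is finite, let $\|\cdot\|_v$ be the sup norm given by the $\Z$-form. If $v$ is infinite, let
$(\cdot,\cdot)$ be the contravariant Hermitian form with $(e_\Lambda,e_\Lambda)=1$
\cite[9.4, 11.5]{K90}, and put $\|e\|_v=(e,e)^{[F_v:\R]/2}$ when $(e,e)\geq0$. We do not need this form
to be definite. In all cases $K_v$ preserves $\|\cdot\|_v$, so
\begin{equation}\label{norm}
-\la\Lambda,H_v(g)\ra=\log\|g^{-1}e_\Lambda\|_v .
\end{equation}
These $\Lambda$ span $V^*$, so $H_v$ is well defined.

Let $G(\A_F)$ be the restricted product of the $G(F_v)$ with respect to the $K_v$, and put
$H(g)=\sum_vH_v(g_v)$. This function is left invariant under $B(F)$.

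\subsection{The building}\label{building}

The set $\SC=B(F)\backslash G(F)$ is the set of chambers of a building of type $W$. We recall what we
need from \cite[Chap.~5]{AB08}. If a minimal gallery from $x$ to $y$ has type $(i_1,\dots,i_n)$, then
$d^W(x,y)=r_{i_1}\cdots r_{i_n}$. The \emph{$J$-residue} of $x$ is $\{y\mid d^W(x,y)\in W_J\}$; it is a
building of type $W_J$. An \emph{$i$-panel} is an $\{i\}$-residue. A \emph{vertex of type $i$} is an
$(I\setminus\{i\})$-residue, that is, a rational point of the $i$-th Grassmannian. Two chambers have the
same vertices of all types outside $J$ if and only if they are in the same $J$-residue.

\textbf{a)} For a chamber $y$ and a $J$-residue $R$, there is $z\in R$ such that $w=d^W(z,y)$ is the
shortest element of $W_Jw$. It is the \emph{projection} of $y$ on $R$. Then $(w\Lambda)_j\geq0$ for
$j\in J$ and $\Lambda$ dominant, with strict inequality if $\Lambda$ is regular.

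\textbf{b)} Let $L$ be a connected component of $J$, and let $x,z$ be in the same $J$-residue. As
$W_J=W_L\times W_{J\setminus L}$, the $L$-residue of $x$ contains a chamber which has the same vertices
as $z$ of all types in $L$.

\subsection{Height functions}\label{height}

\begin{defi}
A \emph{height function} on a building $\SC$ of type $W$ is a map $H:\SC\to V$ with the following
properties. We write $\beta(x)$ for $\beta(H(x))$ when $\beta$ is a linear combination of roots.

(H1) If $x\neq y$ are in the same $i$-panel, then $H(y)=r_iH(x)-d\,\alpha_i^\vee$ with $d\geq0$.

(H2) There is $c_0\geq0$ such that every $i$-panel contains a chamber $x$ with $\alpha_i(x)\geq-c_0$.

(H3) For each $s>1$ there is $C_s$ such that, for every $i$-panel $P$,
\[\sum_{y\in P,\ \alpha_i(y)\leq0}e^{(1+s)\alpha_i(y)/2}\leq C_s .\]
\end{defi}

\begin{prop}
For $g\in G(\A_F)$, the map $H_g:B(F)\gamma\mapsto H(\gamma g)$ is a height function.
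\end{prop}

\begin{proof}
After replacing $g$ by some $\gamma g$, we may suppose that $x$ is the base chamber. The other chambers
of its $i$-panel are the $y=B(F)\dot r_ix_{\alpha_i}(b)$, $b\in F$. Write
$g_v=u_vx_{\alpha_i}(z_v)t_vk_v$ with $u_v\in U^i(F_v)$ and $k_v\in K_v$, and put $p_v=\alpha_i(t_v)$.
The factor $u_v$ has no effect on this panel. A computation in $SL_2$ gives (H1), with
\begin{equation}\label{fold}
d=\sum_v\log\|(1,(b+z_v)/p_v)\|_v ,
\end{equation}
where $\|\cdot\|_v$ is the standard norm on $F_v^2$, normalized as above.

So, on this panel, $\alpha_i(y)$ is the value of the simple root on the Iwasawa projection of $ym$, for
$m=\left(\begin{smallmatrix}p&z\\0&1\end{smallmatrix}\right)\in GL_2(\A_F)$. Thus (H2) is reduction
theory for $GL_2$. For (H3), we may suppose $\alpha_i(x)\geq-c_0$. The sum of $e^{(1+s)\alpha_i(y)/2}$
over the whole panel is the spherical Eisenstein series of $GL_2$ at $m$. On a Siegel set it differs by
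a bounded function from its constant term $e^{(1+s)\alpha_i(x)/2}+c(s)e^{(1-s)\alpha_i(x)/2}$, see
\cite[I.2, II.1]{MW95}. The sum over $y\neq x$ is therefore bounded, which gives (H3).
\end{proof}

\begin{rema}
Only the Iwasawa decomposition and the decompositions $U=U^i\rtimes U_{\alpha_i}$ were used. So the
proposition also holds for $g$ in the completed group $G_\R$ of \cite{CGLLM}, viewed at the infinite
place of $\Q$. The series is then the one studied there, because $G(\Z)$ is transitive on $\SC$ and the
$H_p$ vanish on it. Minimality of $G$ will be used only in \ref{neg}.
\end{rema}

\subsection{Finiteness conditions}\label{cond}

From now on $H$ is any height function. For $\theta\in V^*$ we put $h_\theta(x)=-\la\theta,H(x)\ra$, and
$h_i=h_{\omega_i}$. By (H1), $h_i$ is constant on each vertex of type $i$, and
\begin{equation}\label{lin}
h_\theta(y)-h_\theta(x)=\sum_{k\in I}\theta_k\,\big(h_k(y)-h_k(x)\big).
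\end{equation}
Note that $h_{-\beta}(x)=\beta(x)$. The Eisenstein series of $H$ is
$E_\lambda=\sum_{x\in\SC}e^{-h_{\lambda+\rho}(x)}$.

A chamber $x$ is \emph{$c$-reduced} if $\alpha_i(x)\geq-c$ for all $i$. If $\alpha_i(x)<-c_0$, then by
(H2) one can lower $h_i$, without changing the other $h_k$, by moving in the $i$-panel of $x$. So, if
$\Lambda$ is regular dominant and $x$ minimizes $h_\Lambda$ on its $J$-residue, then
$\alpha_j(x)\geq-c_0$ for all $j\in J$.

We shall use the following conditions, where $\Lambda$ is regular dominant.

\smallskip
(N$_\Lambda$) For every $t\in\R$, only finitely many chambers satisfy $h_\Lambda\leq t$.

(B) Each $h_i$ is bounded below.

(V) For every $i$ and $t$, only finitely many vertices of type $i$ satisfy $h_i\leq t$.

(L) The levels $\delta_L(x)$, for $x\in\SC$ and $L$ connected of affine type, are all $>0$.

(S) $h_\rho$ is bounded below and, for every $c$, only finitely many chambers are $c$-reduced.
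\smallskip

\noindent Condition (V) implies (B). It also implies (N$_\Lambda$), since a chamber is determined by its
vertices.

\section{Folded paths and liftings}\label{s2}

\subsection{The path of a gallery}\label{path}

The \emph{decorated path} of a gallery $(x_0,\dots,x_n)$ is the sequence of points $H(x_k)$ of $V$,
together with the type $(i_1,\dots,i_n)$ of the gallery. The gallery is a \emph{lifting} of this
decorated path. By (H1), $H(x_k)=r_{i_k}H(x_{k-1})-d_k\alpha_{i_k}^\vee$ with $d_k\geq0$; the path is
\emph{folded} at the $k$-th step if $d_k>0$.

\begin{lemm}
a) Only finitely many galleries of a given length, starting from a given chamber, have their path in a
given bounded subset of $V$.

b) Suppose the gallery minimal, from $x$ to $y$. Put $w=d^W(x,y)$ and
$\beta_k=r_{i_n}\cdots r_{i_{k+1}}\alpha_{i_k}$. Then $\beta_k>0$, $w\beta_k<0$ and, for all
$\theta\in V^*$,
\begin{equation}\label{exact}
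h_\theta(y)=h_{w\theta}(x)+\sum_k d_k\la\theta,\beta_k^\vee\ra .
\end{equation}
In particular
\begin{equation}\label{conv}
h_\Lambda(y)\geq h_{w\Lambda}(x)\qquad\text{for $\Lambda$ dominant.}
\end{equation}
\end{lemm}

\begin{proof}
Two distinct chambers $x,y$ of an $i$-panel satisfy $\alpha_i(x)+\alpha_i(y)=-2d\leq0$. So at most one
chamber of the panel has $\alpha_i>0$. By (H3), only finitely many have $\alpha_i$ above a given bound.
This proves a). Iterating (H1) gives $H(y)=w^{-1}H(x)-\sum d_k\beta_k^\vee$, which is b).
\end{proof}

\begin{NB}
For $H=H_g$, part b) is well known; see for instance \cite[Section 3]{GMP} in the affine case.
\end{NB}

\subsection{Steep paths: local study}\label{steep}

Let $\lambda\in V^*$ satisfy $\lambda_i>1$ for all $i$, and put $f(x)=e^{-h_{\lambda+\rho}(x)}$. Let
$c>c_0$. A decorated path, or a lifting of it, is \emph{$c$-steep} if
\[
\alpha_{i_k}(x_{k-1})\geq-c_0\quad\text{and}\quad\alpha_{i_k}(x_k)<-c\qquad\text{for all }k .
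\]

\begin{lemm}
If $c$ is large enough, then for every chamber $x$ the sum of the $f(y)$, over all $c$-steep galleries
$(x,y)$ of length one, is at most $f(x)/2$.
\end{lemm}

\begin{proof}
Choose $s$ with $1<s<\min_i\lambda_i$. For a steep step of type $i$, formula (\ref{lin}) gives
$h_i(y)-h_i(x)=(\alpha_i(x)-\alpha_i(y))/2$. Hence
\[
\frac{f(y)}{f(x)}\leq e^{(1+\lambda_i)(c_0+\alpha_i(y))/2}
\leq e^{(1+\lambda_i)c_0/2}\,e^{-(\lambda_i-s)c/2}\,e^{(1+s)\alpha_i(y)/2}.
\]
By (H3), the sum of these ratios is at most $C_s\sum_ie^{(1+\lambda_i)c_0/2}e^{-(\lambda_i-s)c/2}$.
This does not depend on $x$, and tends to $0$ as $c\to\infty$.
\end{proof}

\subsection{The main estimate}\label{main}

\begin{theo}
Suppose that $h_\rho$ is bounded below. Let $\lambda$, $f$ and $c$ be as in Lemma \ref{steep}. Then every
chamber $y$ is the end of a $c$-steep gallery which starts from a $c$-reduced chamber $x$, with
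$h_i(x)\leq h_i(y)$ for all $i$. Moreover
\[
\sum_{x\ c\text{-reduced}}f(x)\ \leq\ E_\lambda\ \leq\ 2\sum_{x\ c\text{-reduced}}f(x).
\]
\end{theo}

\begin{proof}
If $y$ is not $c$-reduced, choose $i$ with $\alpha_i(y)<-c$. By (H2) there is $y'$ in the $i$-panel of
$y$ such that $(y',y)$ is $c$-steep. Passing from $y$ to $y'$ lowers $h_i$ and $h_\rho$ by at least
$(c-c_0)/2$, and leaves the other $h_k$ unchanged. As $h_\rho$ is bounded below, this process stops at a
$c$-reduced chamber.

Now fix $x$ and lift the steep paths of length $n$ from $x$, one step after the other. The bound of
Lemma \ref{steep} does not depend on the chamber reached so far. So the sum of the values of $f$ at the
ends of all these liftings is at most $2^{-n}f(x)$. We conclude by summing over $n\geq0$ and over the
$c$-reduced $x$.
\end{proof}

\noindent\textbf{Consequence.} Condition (S) implies (B), and the absolute convergence of $E_\lambda$
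for every complex $\lambda$ in the Godement range.

\section{Convergence in positive level}\label{s3}

\subsection{The Siegel property}\label{siegel}

\begin{theo}
For any generalized Cartan matrix, {\rm(V)} and {\rm(L)} imply {\rm(S)}. Hence they imply that
$E_\lambda$ converges absolutely in the Godement range.
\end{theo}

\begin{proof}
We know that (B) and (N$_\rho$) hold. Suppose that $(x_n)_{n\geq1}$ is a sequence of distinct
$c$-reduced chambers. We pass freely to subsequences. So there is $J\subset I$ such that $\alpha_j(x_n)$
is bounded for $j\in J$, and $\alpha_i(x_n)\to+\infty$ for $i\notin J$.

\smallskip
1) Let $L$ be a component of $J$ which is not of finite type. By (\ref{lin}),
\[
\eta_L(x)=\text{constant}+\sum_kp_kh_k(x),\qquad p_k=-(\eta_L)_k\geq0 .
\]
As $\eta_L(x_n)$ is bounded and (B) holds, $h_k(x_n)$ is bounded whenever $p_k>0$. This is the case for
$k\in\partial L$, and also for $k\in L$ if $L$ is indefinite. Let $Z$ be the set of all indices $k$
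obtained in this way, for all such $L$. By (V), we may suppose that the vertices of $x_n$ of type in $Z$
do not depend on $n$. So all the $x_n$ lie in one residue of type $I'=I\setminus Z$.

Each affine component $L$ of $J$ is a component of $I'$. So $\delta_L(x_n)$ does not depend on $n$, and
it is positive by (L). Let $I''$ be the complement in $I'$ of these affine components. Then
$J''=J\cap I''$ is of finite type.

\smallskip
2) We claim that there is $C$ such that, for $n$ large,
\[
\sum_{\beta\in\Phi_{I'},\ \beta>0}\max(0,-\beta(x_n))\leq C .
\]
Let $L$ be an affine component of $J$. The set $\Phi_L$ is finite modulo $\Z\delta_L$
\cite[Prop.~6.3]{K90}. So its positive roots are of the form $\beta_0+m\delta_L$, with $\beta_0$ in a
finite set and $m\in\N$. The $\beta_0(x_n)$ are bounded and $\delta_L(x_n)$ is a positive constant, so
these roots give a bounded contribution. The finitely many roots of $\Phi_{J''}$ also give a bounded
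contribution.

There remain the positive roots $\beta\in\Phi_{I''}\setminus\Phi_{J''}$. Choose $v_n\in W_{J''}$ such
that $\alpha_j(v_nH(x_n))\geq0$ for $j\in J''$. The vector $v_nH(x_n)-H(x_n)$ is bounded. So, for $n$
large, $\alpha_i(v_nH(x_n))\geq0$ for all $i\in I''$. As $v_n\beta$ is a positive root of $\Phi_{I''}$,
we get $\beta(x_n)\geq0$. The claim is proved.

\smallskip
3) Put $w_n=d^W(x_n,x_1)\in W_{I'}$. Then $\rho-w_n\rho$ is a sum of distinct positive roots of
$\Phi_{I'}$. By (\ref{conv}) and the claim,
\[h_\rho(x_1)\geq h_{w_n\rho}(x_n)\geq h_\rho(x_n)-C .\]
This contradicts (N$_\rho$).
\end{proof}

\subsection{The Tits cone}\label{tits}

\begin{prop}
If $H(x_0)\in\T^\circ$ for some chamber $x_0$, then {\rm(V)} and {\rm(L)} hold.
\end{prop}

\begin{proof}
Choose $\rho^\vee\in V$ with $\alpha_i(\rho^\vee)=1$ for all $i$, and $\varepsilon>0$ with
$\nu=H(x_0)-\varepsilon\rho^\vee\in\T$. The numbers $\la w\omega_i,\nu\ra$, $w\in W$, are bounded above
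by the value of $\omega_i$ on the dominant conjugate of $\nu$. Hence
\[h_{w\omega_i}(x_0)\geq\varepsilon\htt(\omega_i-w\omega_i)-C .\]
Consider a vertex of type $i$ with $h_i\leq t$. Let $y$ be the projection of $x_0$ on it. Then
$w=d^W(x_0,y)$ is the shortest element of $wW_{I\setminus\{i\}}$. By (\ref{conv}), $w\omega_i$ lies in a
finite set, and so does $w$. In (\ref{exact}), no $\beta_k$ is in $\Phi_{I\setminus\{i\}}$, because
$w\beta_k<0$. So $\la\omega_i,\beta_k^\vee\ra\geq1$, and the $d_k$ are bounded. The path of a minimal
gallery from $x_0$ to $y$ is thus bounded, and Lemma \ref{path}.a gives (V).

Let $L$ be affine. The weight $-\delta_L$ is dominant, so $w\delta_L-\delta_L\in\sum\N\alpha_k$ for all
$w$. Thus $\delta_L\geq0$ on $\T$, and $\delta_L>0$ on $\T^\circ$. By (\ref{conv}), for any chamber $y$
and $w=d^W(x_0,y)$, we have $\delta_L(y)\geq\delta_L(w^{-1}H(x_0))>0$.
\end{proof}

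\subsection{A point of convergence outside the translates of the Tits cone}\label{example}

Let $F=\Q$, $I=\{1,2\}$, $a_{12}=a_{21}=-m$ with $m\geq3$, and $Y=\Z\alpha_1^\vee\oplus\Z\alpha_2^\vee$.
Let $g$ be $x_{\alpha_1}(1/2)x_{\alpha_2}(1/2)$ at the infinite place, and $1$ elsewhere.

\begin{prop}
The series $E_\lambda(g)$ converges absolutely in the Godement range, but $H(\gamma g)\notin\T^\circ$ for
all $\gamma\in G(\Q)$.
\end{prop}

\begin{proof}
The building is a tree whose edges are the chambers. Write $h(p)=h_i(p)$ for a vertex $p$ of type $i$.
Both ends of the base edge have $h=0$. Let $p_0,p_1,\dots$ be a geodesic which starts at one of these
ends and does not use the base edge. For $b=k/l$ in lowest terms, the number (\ref{fold}) is
$\frac12\log(l^2+(k+l/2)^2)$. So $h(p_1)\geq\frac12\log(5/4)>0$. By (H1),
\[h(p_{n+1})+h(p_{n-1})\geq m\,h(p_n).\]
Let $\xi>1$ satisfy $\xi+\xi^{-1}=m$. Then
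$h(p_{n+1})-\xi h(p_n)\geq\xi^{-1}(h(p_n)-\xi h(p_{n-1}))$, so $h(p_{n+1})>\xi h(p_n)$ for all $n\geq0$.
Therefore $h$ increases along geodesics, and $h(p_n)\geq\frac12\log(5/4)\,\xi^{n-1}$. With Lemma
\ref{path}.a this gives (V). There is no affine subdiagram, so Theorem \ref{siegel} applies.

The $W$-invariant form $h_1^2+h_2^2-mh_1h_2=(h_1-\xi h_2)(h_1-\xi^{-1}h_2)$ is $\leq0$ on the dominant
chamber, hence on $\T$. It is $>0$ on every edge other than the base edge. At the base edge,
$H=0\notin\T^\circ$.
\end{proof}

\section{The remaining implication}\label{s4}

\subsection{The problem}\label{problem}

Suppose that the general term of $E_\lambda$ tends to $0$. This is condition (N$_\Lambda$) for
$\Lambda=\mathrm{Re}\,\lambda+\rho$. We have to deduce (V) and (L). The difficulty is that a bound on one
$h_i$ gives a priori no bound on $h_\Lambda$: a vertex of small height might belong only to chambers of
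large height. We first reduce (V) to (B), then prove (B) under (ND), and finally exclude negative
levels.

We start with a lemma on the Weyl group. We put $\kappa=r2^r$.

\subsection{Shortest coset representatives}\label{heap}

\begin{lemm}
Let $\Lambda$ be dominant, and let $w$ be the shortest element of $W_Jw$. Write
$\Lambda-w\Lambda=\sum m_k\alpha_k$. Then $m_k\geq0$ and $\sum_{k\in I}m_k\leq\kappa\sum_{k\notin J}m_k$.
\end{lemm}

\begin{proof}
Let $w=r_{i_1}\cdots r_{i_n}$ be reduced, and write
$r_{i_p}\cdots r_{i_n}\Lambda=\Lambda-\sum_km_k^{p}\alpha_k$. When $p$ decreases, the $m_k^p$ do not
decrease, and only the coordinate $k=i_p$ changes at step $p$. For $j=i_p$ the value of this weight on
$\alpha_j^\vee$ is $\leq0$. So $2m_j^p\geq m_l^p$ for every neighbour $l$ of $j$.

If $l$ occurs in the word, let $p(l)$ be its leftmost position. Then $m_l^p=m_l$ for $p\leq p(l)$.
Suppose $l\in J$. As $r_lw>w$, the reflection $r_l$ does not commute with all the letters to the left of
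$p(l)$. So $l$ has a neighbour $j$ with $p(j)<p(l)$, and the inequality above at position $p(j)$ gives
$m_l\leq2m_j$. Repeating this, we leave $J$ in fewer than $r$ steps. Thus
$m_l\leq2^r\max_{k\notin J}m_k$ for all $l\in J$, and the lemma follows.
\end{proof}

\subsection{First reduction}\label{first}

\begin{prop}
For any generalized Cartan matrix, {\rm(N$_\Lambda$)} and {\rm(B)} imply {\rm(V)}.
\end{prop}

\begin{proof}
Fix a chamber $x_0$, and $b\geq0$ such that $h_k\geq-b$ for all $k$. We prove the following.

\smallskip
\emph{For every $t$ there is $t'$ with this property. If $K\subsetneq I$ and $h_k(x)\leq t$ for all
$k\in K$, then there is a chamber $x'$, with the same vertices as $x$ of all types in $K$, such that
$h_j(x')\leq t'$ for some $j\notin K$.}
\smallskip

By iteration, every vertex of type $i$ with $h_i\leq t$ then belongs to a chamber on which all the $h_k$
are bounded in terms of $t$. So (N$_\Lambda$) gives (V).

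Let $L$ be a component of $I\setminus K$; then $\partial L\subset K$. Below, the constants depend on $t$
but not on $x$.

\smallskip
1) Suppose $L$ of finite type. Let $x'$ minimize $h_\Lambda$ on the $L$-residue of $x$. By \ref{cond},
$\eta_L(x')\geq-c_0\htt(\eta_L)$. By (\ref{lin}), $\sum_k(\eta_L)_kh_k(x')$ is therefore bounded above.
The terms with $k\in\partial L$ are bounded, and the other nonzero terms have $k\in L$ and
$(\eta_L)_k>0$. With (B), this bounds $h_j(x')$ for every $j\in L$.

\smallskip
2) Suppose $L$ not of finite type. Put $J=I\setminus\partial L$, so that $L$ is a component of $J$. Let
$z$ be the projection of $x_0$ on the $J$-residue of $x$. Put $w=d^W(z,x_0)$,
$\theta=w\rho=\rho-\sum m_k\alpha_k$ and $m=\sum m_k$. By (\ref{conv}), $h_\theta(z)\leq h_\rho(x_0)$.
With (\ref{lin}) this gives
\[
\sum_k\theta_k\big(h_k(z)-h_k(x_0)\big)\leq h_\rho(x_0)-h_\theta(x_0)=-\sum_km_k\alpha_k(x_0).
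\]
We have $|\theta_k|\leq1+am$ for all $k$. For $k\in J$, we have $\theta_k>0$ and $h_k(z)\geq-b$. For
$k\in\partial L$, the number $h_k(z)=h_k(x)$ is bounded. Hence
\[
\sum_{j\in L}\theta_j\big(h_j(z)+b\big)\leq C(1+m).
\]
On the other hand, $\alpha_k(\eta_L^\vee)\leq0$ for all $k$, and $\alpha_k(\eta_L^\vee)\leq-1$ for
$k\in\partial L$. So Lemma \ref{heap} gives
\[
\sum_{j\in L}n_j^\vee\theta_j=\la\theta,\eta_L^\vee\ra\geq1+\sum_{k\in\partial L}m_k\geq1+m/\kappa .
\]
Comparing the last two inequalities, we get $h_j(z)\leq t'$ for some $j\in L$, with $t'$ independent
of $x$. By \ref{building}.b, there is $x'$ in the $L$-residue of $x$ with $h_j(x')=h_j(z)$.
\end{proof}

\subsection{From a residue to the whole building}\label{deep}

\begin{lemm}
Let $J\subset I$ and $D\geq0$. Let $x$ be a $c_0$-reduced chamber such that
$\alpha_i(x)\geq\kappa(c_0+aD)$ for all $i\notin J$. Suppose that $h_j\geq h_j(x)-D$ on the $J$-residue of
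$x$, for all $j\in J$. Then $h_k\geq h_k(x)-D$ on $\SC$, for all $k\in I$.
\end{lemm}

\begin{proof}
Let $y\in\SC$, and let $z$ be its projection on the $J$-residue of $x$. Put $w=d^W(z,y)$,
$\theta=w\omega_k=\omega_k-\sum m_l\alpha_l$ and $m=\sum m_l$. For $j\in J$ we have $\theta_j\geq0$, and
$\sum_{j\in J}\theta_j\leq1+am$. By (\ref{conv}) and (\ref{lin}),
\[
h_k(y)\geq h_\theta(z)\geq h_\theta(x)-D(1+am).
\]
By Lemma \ref{heap},
\[
h_\theta(x)=h_k(x)+\sum_lm_l\alpha_l(x)\geq h_k(x)+(c_0+aD)m-c_0m .
\]
The result follows.
\end{proof}

\subsection{Simultaneous minimization of the fundamental heights}\label{HN}

\begin{theo}
Suppose {\rm(ND)}. There is a constant $D$, depending only on $\M$, $\Lambda$ and $c_0$, with the
following property. If $H$ satisfies {\rm(N$_\Lambda$)} and $x$ minimizes $h_\Lambda$, then
$h_i(y)\geq h_i(x)-D$ for all $i\in I$ and $y\in\SC$. In particular {\rm(N$_\Lambda$)} implies {\rm(B)}.
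\end{theo}

\begin{proof}
We argue by induction on $|I|$, the case $I=\emptyset$ being trivial. The restriction of $H$ to a residue
is a height function which satisfies the same hypotheses. So we have a constant $D_0\geq0$ which works for
all residues of type $J\subsetneq I$. If $I$ is not connected, we conclude by \ref{building}.b. So we
suppose $I$ connected. All constants below depend only on $\M$, $\Lambda$ and $c_0$.

Fix $i$ and $y$. In the finite set $\{z\mid h_\Lambda(z)\leq h_\Lambda(y)\}$, choose $z$ with $h_i(z)$
minimal and, subject to this, with $h_\Lambda(z)$ minimal. It is enough to bound $h_i(z)-h_i(x)$ from
below. By \ref{cond}, both $x$ and $z$ are $c_0$-reduced.

\smallskip
1) \emph{There is a nondecreasing function $t\mapsto D(t)\geq D_0$, for $t\geq0$, with this property. Let
$u\in\{x,z\}$ and $J\subsetneq I$ be such that $\alpha_j(u)\leq t$ for all $j\in J$. Then
$h_j\geq h_j(u)-D(t)$ on the $J$-residue of $u$, for all $j\in J$.}

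For $u=x$ this is the induction hypothesis. Let $u=z$. By \ref{building}.b we may suppose $J$ connected.
If $i\notin J$, then $z$ minimizes $h_\Lambda$ on its $J$-residue, and the induction hypothesis applies
again.

Suppose $i\in J$. Let $z'$ minimize $h_\Lambda$ on this residue, and put $e_k=h_k(z')-h_k(z)$. Then
$e_k=0$ for $k\notin J$, and $e_k\leq D_0$ by induction. Also $e_i\geq0$ by the choice of $z$. For
$k\in J$, formula (\ref{lin}) gives
\[
\sum_{l\neq k}|a_{lk}|\,e_l-2e_k=\alpha_k(z')-\alpha_k(z)\geq-c_0-t .
\]
So, if $e_k\geq-C$ with $C\geq0$, then $e_l\geq-(2C+c_0+t+aD_0)$ for every neighbour $l$ of $k$. As $J$
is connected and $e_i\geq0$, all the $e_k$ are at least $-C(t)$, for a nondecreasing function $C(t)\geq0$.
On the residue we now have $h_j\geq h_j(z')-D_0\geq h_j(z)-C(t)-D_0$, as required.

\smallskip
2) Define $t_0=0$ and $t_{n+1}=t_n+1+\kappa(c_0+aD(t_n))$. Let $u\in\{x,z\}$. One of the $r+1$ intervals
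$]t_n,t_{n+1}]$, $0\leq n\leq r$, contains none of the $r$ numbers $\alpha_k(u)$. For this $n$, put
$J=\{k\mid\alpha_k(u)\leq t_n\}$. If $J\neq I$, then 1) allows us to apply Lemma \ref{deep}. So one of
the following holds:

\smallskip
(a) $h_k\geq h_k(u)-D(t_r)$ on $\SC$, for all $k$;\qquad
(b) $-c_0\leq\alpha_k(u)\leq t_r$ for all $k$.

\smallskip
3) Put $\epsilon_k=h_k(z)-h_k(x)$. As $x$ minimizes $h_\Lambda$, we have $\sum\Lambda_k\epsilon_k\geq0$.

If $x$ satisfies (a), we are done. If $z$ satisfies (a), then all the $\epsilon_k$ are at most $D(t_r)$,
so $\sum\Lambda_k\epsilon_k\geq0$ bounds $\epsilon_i$ from below.

Otherwise both satisfy (b), and the numbers $\sum_la_{lk}\epsilon_l=\alpha_k(x)-\alpha_k(z)$ are bounded.
If $I$ is of finite or indefinite type, then $\M$ is invertible by (ND), so $\epsilon$ is bounded. If $I$
is affine, the kernel of ${}^t\M$ is spanned by the positive vector $(n_k^\vee)$. So
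$\epsilon_k=qn_k^\vee+O(1)$ for some $q\in\R$. Then $\sum\Lambda_k\epsilon_k\geq0$ bounds $q$, hence
$\epsilon_i$, from below.
\end{proof}

\subsection{The case of a negative level}\label{neg}

\begin{prop}
Let $g\in G(\A_F)$, with $G$ the minimal group. If $H_g$ has a negative level, then $h_\Lambda$ is not
bounded below, for any regular dominant $\Lambda$.
\end{prop}

\begin{proof}
After replacing $g$ by some $\gamma g$, we may suppose that $\delta_L(x_0)<0$, where $x_0$ is the base
chamber and $L$ is affine. Let $\tau\neq1$ be a translation in the affine Weyl group $W_L$. Let
$\dot w_n$ be a product of elements $\dot r_j$, $j\in L$, which represents $\tau^n$. Put
$y_n=B(F)\dot w_n^{-1}$. These chambers are in the $L$-residue of $x_0$. By (\ref{lin}), it is enough to
prove that $h_k(y_n)\to-\infty$ for each $k\in L$.

Fix $k\in L$, and write $\omega=\omega_k$. By \cite[(6.5.2)]{K90},
\[
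\omega-\tau^n\omega=q\,n^2\delta_L+O(n),\qquad q>0 .
\]
Let $S$ be a finite set of places, containing the infinite ones, outside which $g_v\in K_v$. For
$v\in S$, write $g_v=t_vu_vk_v$ with $t_v\in T(F_v)$, $u_v\in U(F_v)$ and $k_v\in K_v$. By (\ref{norm}),
\[
h_k(y_n)=h_{\tau^n\omega}(x_0)+\sum_{v\in S}\log\|u_v^{-1}\dot w_ne_\omega\|_v .
\]
The first term is $q\,\delta_L(x_0)\,n^2+O(n)$. It remains to see that each of the other terms is at most
$O(n)$.

Let $\V'$ be the sum of the weight spaces of $\V_\omega$ with weights $\omega-\xi$, where
$\xi\in\sum_{j\in L}\N\alpha_j$. It is an integrable highest weight module for the affine algebra of type
$L$. At the infinite places the Hermitian form is therefore positive definite on it \cite[Th.~11.7]{K90}.
Let $\V'_N$ be the part where $\htt(\xi)\leq N$, for $N\geq1$. This space is stable under $U(F_v)$. It
contains the vector $\dot w_ne_\omega$, of norm $1$, for some $N=O(n^2)$.

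As $G$ is minimal, $u_v^{-1}$ is a finite product of elements $x_\beta(b)$ with $\beta>0$. Those with
$\beta\notin\Phi_L$ act trivially on $\V'$. So it suffices to prove that, for fixed $\beta\in\Phi_L$
positive and fixed $b\in F_v$, the operator $x_\beta(b)$ has norm at most $e^{O(\sqrt N)}$ on $\V'_N$.

For a weight $\omega-\xi$ of $\V'_N$, the invariant form of $L$ satisfies
$(\xi|\xi)\leq2(\omega|\xi)=O(N)$ by \cite[Prop.~11.4]{K90}. This form is positive semidefinite on the
root lattice of $L$. So the Cauchy-Schwarz inequality gives $|\la\omega-\xi,\beta^\vee\ra|\leq M$, with
$M=O(\sqrt N)$.

If $v$ is finite, $x_\beta(b)$ acts on $\V'_N$ as a polynomial in $b$ of degree at most $M$, whose
coefficients preserve the $\Z$-form. Its norm is at most $\max(1,|b|_v)^M$. If $v$ is infinite, $\V'$ is
an orthogonal sum of irreducible modules, spanned by weight vectors, for the $SL_2$ attached to $\beta$.
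Those which meet $\V'_N$ have their highest weight vector in $\V'_N$, so their highest weight is at most
$M$. On such a module the Hermitian operator norm of $x_\beta(b)$ is at most $(1+|b|)^M$. This ends the
proof.
\end{proof}

\subsection{Conclusion}\label{concl}

\begin{theo}
Let $H$ be either a height function whose levels are positive, or the function $H_g$ of a point
$g\in G(\A_F)$ which has no level equal to $0$. The following are equivalent:

(i) {\rm(B)} holds, and the general term of $E_\lambda$ tends to $0$ for one $\lambda$ in the Godement
range;

(ii) {\rm(B)} holds, and $E_\lambda$ converges absolutely for every $\lambda$ in the Godement range;

(iii) {\rm(V)} and {\rm(L)} hold;

(iv) {\rm(S)} holds.

\noindent Under {\rm(ND)}, condition {\rm(B)} may be omitted from (i) and (ii).
\end{theo}

\begin{proof}
Theorem \ref{siegel} gives (iii)$\Rightarrow$(iv), the consequence of Theorem \ref{main} gives
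(iv)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear.

Suppose that the general term of $E_\lambda$ tends to $0$. Then (N$_\Lambda$) holds for
$\Lambda=\mathrm{Re}\,\lambda+\rho$. For $H=H_g$, Proposition \ref{neg} shows that no level is negative.
So (L) holds in both cases. Under (ND), Theorem \ref{HN} gives (B). Finally Proposition \ref{first} gives
(V).
\end{proof}

\begin{remas}
1) The connected subdiagrams of $E_n$ are of type $A$, $D$ or $E_m$, and $\det E_m=9-m$. So $E_n$
satisfies (ND).

2) So does every hyperbolic matrix, symmetrizable or not. Only $\M$ itself has to be checked. Suppose
${}^t\M\epsilon=0$ with $\epsilon\neq0$. Pairing with $\eta_I$ shows that $\epsilon$ has coordinates of
both signs. Let $L$ be a component of $\{k\mid\epsilon_k>0\}$. It is a proper subdiagram, hence of finite
or affine type, and
\[
0=\sum_{k\in L}(\eta_L)_k\epsilon_k+\sum_{k\in\partial L}(\eta_L)_k\epsilon_k .
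\]
All the terms are $\geq0$. If $L$ is of finite type, the first sum is positive. If $L$ is affine, then
$I\setminus L=\partial L$ is a single index, where $\epsilon$ is negative, and the second sum is positive.
Both cases are absurd.

3) The Godement range cannot be enlarged. For $H=H_g$, the terms indexed by one $i$-panel already form a
series of rank one, which is not absolutely convergent when $\mathrm{Re}\,\lambda_i\leq1$.

4) If $\M$ satisfies (ND) and has no affine subdiagram, the theorem describes the set of convergence at
every point, for minimal and completed groups alike. In the presence of affine subdiagrams, it leaves
aside the points with a level equal to $0$ and, in completed groups, those with a negative level.
\end{remas}

\end{document}
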